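\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\renewcommand{\baselinestretch}{1.15}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
  \newtheorem*{definition}{Definition}
\theoremstyle{remark}
  \newtheorem*{remark}{Remark}
  \newtheorem*{remarks}{Remarks}

\newcommand{\ia}{{\rm({\it i\/}\rm)}}
\newcommand{\ii}{{\rm({\it ii\/}\rm)}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Embeddedness of periodic surfaces]
{A short proof of the embeddedness criterion for periodic surfaces in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Schwarz reflection extends a surface bounded by an edge loop of the
  $n$-cube to a periodic surface in~$\R^n$.
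  Grosse-Brauckmann and K\"ursten characterized its embeddedness
  by the number of its patches, and by the number of its periods,
  modulo~$(4\Z)^n$.
  We derive both characterizations, and the periodicity, from one
  elementary factorization of the reflection group of the cube.
  The proof also gives the multiplicity of the self-intersections.
  As an application we determine, in every dimension,
  all loops which lead to embedded surfaces.
\end{abstract}
\maketitle

\section{Introduction}

The oldest construction of triply periodic minimal surfaces,
due to Riemann and Schwarz, spans a disk into a polygon and
continues it by half-turns about the boundary segments.
Lawson carried the method over to the $3$-sphere~\cite{law}.
In any such construction one has to decide whether the copies of the
disk run into each other.
Grosse-Brauckmann and K\"ursten \cite{gk} settled this question
in~$\R^n$, $n\ge3$, for the following data.
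(Their cube is centred at the origin; we have translated it.)
\begin{definition}
  \ia\ A \emph{Jordan path} is a simple closed curve $\Gamma$ made of
  edges of $C:=[0,1]^n$, in which all $n$ coordinate directions occur.\\
  \ii\ An \emph{initial surface} is a compact embedded surface
  $\Sigma_0\subset C$ such that
  $\partial\Sigma_0=\Sigma_0\cap\partial C$ is a Jordan path~$\Gamma$.
\end{definition}
Repeated Schwarz reflection of $\Sigma_0$ produces a surface~$\Sigma$,
which turns out to be invariant under~$(4\Z)^n$.
The main result of \cite{gk}, Thms.~6.1 and~6.3 there, consists of two
lower bounds.
The torus $T^n:=\R^n/(4\Z)^n$ contains at least $2^{n+2}$ copies
of~$\Sigma_0$.
Moreover, modulo $(4\Z)^n$ the surface has at least $4$ periods
in $(2\Z)^n$ if $n$ is even, and at least $8$ if $n$ is odd.
Each bound is attained if $\Sigma$ is embedded,
and is exceeded by a factor of at least two otherwise.
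\smallskip

In the present paper we give a short, self-contained proof of this result.
In Sect.~\ref{se:group} we place the group $S$ generated by the Schwarz
reflections inside the group $W$ generated by the reflections in the
facets of~$C$.
The key step is Lemma~\ref{le:factor}.
If $W_x$ denotes the stabilizer of~$x$, then the set $SW_x$ does not change
as $x$ moves along~$\Gamma$; since $\Gamma$ visits every facet,
this set is all of~$W$.
Periodicity follows at once (Cor.~\ref{co:periodic}),
and the multiplicativity of the index then gives both characterizations
(Thm.~\ref{th:main}).
It also identifies the factor by which the bounds are exceeded:
this is the number of sheets of $\Sigma$ through any point of~$\Gamma$.

The original proof works with coordinates in a semidirect product.
It establishes periodicity by a case distinction,
computes that $S$ is abelian modulo $(4\Z)^n$,
and divides $T^n$ into cubes of edge length~$2$.
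These are shown to contain equally many patches by means of
a coset calculation, a table of nine cases, and an induction along~$\Gamma$
\cite[Sects.~4 and~5]{gk}.
Lemma~\ref{le:factor} and its corollary replace all of these steps.

Sect.~\ref{se:class} is an application, and is not needed for the
main theorem.
There we list the Jordan paths with embedded extension for all~$n$
(Thm.~\ref{th:class}); for $n=4$ we recover the five paths of
\cite[Thm.~8.4]{gk}.
Two questions left open in \cite[Sects.~8.1 and~9]{gk} are answered
along the way: an embedded extension of an orientable $\Sigma_0$ is
orientable, and the three families found there contain all embedded examples.
\smallskip

No result of \cite{gk} is assumed, but several ideas come from there.
These are the comparison of the number of patches in $T^n$ with the
number at one vertex, the passage from patches to periods by way of
linear parts \cite[Lemma~6.2]{gk},
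and the operation on paths which we call bending \cite[Prop.~9.1]{gk}.
The properties of $W$ which we use are the simplest case of the theory of
affine reflection groups \cite[Ch.~4]{hum}.
Defining homomorphisms on such a group by colouring facets is also a
standard device, see~\cite{dj}.
Let us finally mention the thesis of Windemuth~\cite{win},
which gives an embeddedness criterion for edge loops of polytopes in
euclidean, spherical, and hyperbolic space.
We know this work only from its abstract, and so cannot compare the methods.

\section{The reflection group of the cube and self-intersections of $\Sigma$}
\label{se:group}

\subsection{The groups $W$ and $S$}
For each of the $2n$ facets $F$ of $C$ let $r_F$ be the reflection in the
hyperplane containing~$F$.
It replaces one coordinate $x_\beta$ by $-x_\beta$ or by $2-x_\beta$.
These reflections generate the group
\begin{equation}\label{eq:W}
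  W=\bigl\{x\mapsto(\pm x_1,\ldots,\pm x_n)+v \bigm| v\in(2\Z)^n\bigr\},
\end{equation}
the product of $n$ copies of the infinite dihedral group
$\{t\mapsto\pm t+2k\mid k\in\Z\}$.
The following properties are evident for the action of one factor on~$\R$,
and they pass to the product.
\begin{itemize}
\item[(W1)] The map $w\mapsto w(C)$ is a bijection from $W$ to the set of
  cubes $C+v$, $v\in\Z^n$.
\item[(W2)] Each orbit of $W$ meets $C$ in exactly one point.
\item[(W3)] If $x\in C$ lies in exactly $k$ facets, then the reflections
  in these facets form a basis of its stabilizer $W_x\cong\Z_2^k$.
\end{itemize}
In particular $|W_p|=2^n$ for a vertex~$p$, while the interior points
of an edge $e$ share a stabilizer $W_e$ of order~$2^{n-1}$.

The \emph{Schwarz reflection} $s_e$ in an edge $e$ fixes $e$ pointwise and
reverses all perpendicular directions.  Hence
\begin{equation}\label{eq:se}
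  s_e=\prod_{F\supset e}r_F\;\in W_e,
\end{equation}
and $S:=\langle s_e\mid e\text{ edge of }\Gamma\rangle$ is a subgroup of~$W$.
Reflecting a copy $s(\Sigma_0)$ in its edge $s(e)$ gives
$(ss_es^{-1})s(\Sigma_0)=ss_e(\Sigma_0)$.
Therefore $\Sigma$ is the union of the \emph{patches}
$s(\Sigma_0)$, $s\in S$.
By (W1), different elements $s$ place their patches in different
cubes~$s(C)$.  These cubes are called \emph{filled}.

\subsection{Counting sheets}
For $x\in\Sigma_0$ we consider the groups
\[
  D_x:=\langle s_e\mid e\text{ edge of $\Gamma$ with }x\in e\rangle
  \quad\subset\quad S_x:=S\cap W_x\quad\subset\quad W_x .
\]
At a vertex of $\Gamma$ the group $D_x$ is generated by two distinct
commuting involutions and has order~$4$; at the other points of $\Gamma$
it has order~$2$.  In both cases,
\begin{equation}\label{eq:local}
  [W_x:D_x]=2^{n-2}\qquad\text{for }x\in\Gamma.
\end{equation}

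Schwarz reflection attaches the patch $ss_e(\Sigma_0)$ to $s(\Sigma_0)$
along~$s(e)$.
Thus $\Sigma$ is parameterized by the abstract surface
\[
  M:=(S\times\Sigma_0)/\!\sim,\qquad
  \text{where }(s,x)\sim(sd,x)\text{ for }d\in D_x,
\]
through the proper map $(s,x)\mapsto s(x)$.
To say that $\Sigma$ is \emph{embedded} means that this map is injective.
By (W2), we have $s(x)=s'(x')$ if and only if $x'=x$ and $s'\in sS_x$.
So the number of preimages of $s(x)$ in~$M$, that is, the number of
\emph{sheets} of $\Sigma$ through this point, is
\[
  \mu(x):=[S_x:D_x].
\]
For instance, a vertex $p$ of $\Gamma$ lies in $4\mu(p)$ patches.
A point $x\in\Sigma_0\setminus\Gamma$ lies in no facet,
and so $\mu(x)=1$ by~(W3).  Consequently,
\begin{equation}\label{eq:embedded}
  \Sigma\text{ is embedded}\quad\Longleftrightarrow\quad
  \mu(x)=1\text{ for all }x\in\Gamma .
\end{equation}

\section{A factorization of $W$ and the lattice of $\Sigma$}
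\label{se:factor}

We write $SW_x$ for the set of products $sw$ with $s\in S$ and $w\in W_x$.

\begin{lemma}\label{le:factor}
  For every $x\in\Gamma$ we have $W=SW_x$, and so $[W:S]=[W_x:S_x]$.
\end{lemma}
\begin{proof}
  Let $e$ be an edge of $\Gamma$, let $p$ be one of its endpoints,
  and let $f$ be the other edge of $\Gamma$ at~$p$.
  As $f$ is perpendicular to~$e$, the reflection $s_f$ lies in $W_p$
  but not in its index two subgroup~$W_e$.
  Thus $W_p=W_e\cup s_fW_e$, and $s_f\in S$ gives
  \[
    SW_p=SW_e .
  \]
  Since $\Gamma$ is connected, the set $X:=SW_x$ is therefore
  the same for all $x\in\Gamma$.

  Every facet $F$ contains a point $x\in\Gamma$, because $\Gamma$ has an
  edge perpendicular to~$F$.  Then $r_F\in W_x$, and so $Xr_F=X$.
  But the $r_F$ generate~$W$, hence $X=W$.

  In other words, $W_x$ acts transitively on the cosets $Sw$ by right
  multiplication.  The coset $S$ has stabilizer~$S_x$,
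  which gives the index formula.
\end{proof}

\begin{corollary}\label{co:periodic}
  The group $S$ contains all translations by vectors in $(4\Z)^n$.
\end{corollary}
\begin{proof}
  Let $\tau\in W$ be the translation by $2$ in some coordinate direction,
  and let $e$ be an edge of $\Gamma$ in this direction.
  By the lemma, $\tau w\in S$ for some $w\in W_e$.
  Now $w$ acts only on the other coordinates, and $w^2=\id$.
  Hence $\tau^2=(\tau w)^2\in S$.
\end{proof}

These translations form a normal subgroup of~$W$, and we denote the
quotients of $S$ and $W$ by $S^Q\subset W^Q$.
By (W1), the group $W^Q$ has one element for each of the $4^n$ unit cubes
of~$T^n$, and $|S^Q|$ is the number of filled cubes among them.
Likewise the \emph{lattice}
$\Lambda(\Sigma):=\{v\in\Z^n\mid\Sigma+v=\Sigma\}$ has a quotient
$\Lambda^Q(\Sigma):=\Lambda(\Sigma)/(4\Z)^n\subset\Z_4^n$.

\section{Characterization of embeddedness}\label{se:main}

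The following statement contains Thms.~6.1 and~6.3 of~\cite{gk}.
We set $c_n:=4$ for $n$ even and $c_n:=8$ for $n$ odd.

\begin{theorem}\label{th:main}
  The number of sheets $\mu=\mu(x)$ is the same for all $x\in\Gamma$.
  It is a power of two, and
  \begin{equation}\label{eq:main}
    |S^Q|=2^{n+2}\mu,\qquad
    |\Lambda^Q(\Sigma)\cap(2\Z_4)^n|=c_n\,\mu .
  \end{equation}
  In particular $|S^Q|\ge2^{n+2}$, and
  \begin{align*}
    \Sigma\text{ is embedded}
    &\iff|S^Q|=2^{n+2}\iff|\Lambda^Q(\Sigma)\cap(2\Z_4)^n|=c_n,\\
    \Sigma\text{ is not embedded}
    &\iff|S^Q|\ge2^{n+3}\iff|\Lambda^Q(\Sigma)\cap(2\Z_4)^n|\ge2c_n .
  \end{align*}
\end{theorem}
\begin{proof}
  For $x\in\Gamma$ we combine \eqref{eq:local} with Lemma~\ref{le:factor}:
  \begin{equation}\label{eq:index}
    2^{n-2}=[W_x:S_x]\,[S_x:D_x]=[W:S]\,\mu(x).
  \end{equation}
  So $\mu(x)$ is a power of two which does not depend on~$x$, and
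  $|S^Q|=4^n/[W:S]=2^{n+2}\mu$.

  For the second formula, consider the homomorphism $S^Q\to\{\pm1\}^n$
  which records the signs in~\eqref{eq:W}.
  Its kernel consists of the translations in~$S$, taken modulo~$(4\Z)^n$.
  The vector of such a translation lies in $\Lambda(\Sigma)\cap(2\Z)^n$.
  Conversely, translation by $v\in\Lambda(\Sigma)\cap(2\Z)^n$ belongs to~$W$
  and takes $C$ to a cube whose interior meets~$\Sigma$, that is,
  to a filled cube.  By (W1) it belongs to~$S$.
  So the kernel is $\Lambda^Q(\Sigma)\cap(2\Z_4)^n$.

  The image is generated by the $n$ sign vectors $\rho^\beta$ which have
  $+1$ in place~$\beta$ and $-1$ elsewhere.
  For $\emptyset\ne I\subset\{1,\ldots,n\}$ the product
  $\prod_{\beta\in I}\rho^\beta$ has the entry $(-1)^{|I|-1}$ in the places
  from~$I$ and $(-1)^{|I|}$ in the others.
  It is trivial exactly when $|I|=n$ and $n$ is odd.
  Hence the image has order $2^n$ for $n$ even and $2^{n-1}$ for $n$ odd.
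  Dividing $|S^Q|$ by this order completes the proof of~\eqref{eq:main}.

  The equivalences follow, since by \eqref{eq:embedded} we have $\mu=1$
  if $\Sigma$ is embedded, and $\mu\ge2$ otherwise.
\end{proof}

\begin{remarks}
  1. Lemma~\ref{le:factor} says that a point of $\Gamma$ has the same orbit
  under $S$ as under~$W$.  Thus $\Sigma$ contains the mirror image
  $w(\Gamma)$ for every cube $w(C)$, filled or not.
  For a vertex this recovers \cite[Lemma~5.3]{gk},
  the central step of the original proof.\\[1mm]
  2. For $n=3$ the group $S$ preserves the orientation of~$\R^3$,
  so that $[W:S]\ge2$.  Then \eqref{eq:index} forces $\mu=1$,
  which explains why all these surfaces are embedded.
\end{remarks}

\section{Classification of embedded surfaces for all dimensions}
\label{se:class}

\subsection{Colourings and orientability}
Since $\mu$ is constant, embeddedness can be tested on any single edge $e$
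of~$\Gamma$: it is equivalent to $S\cap W_e=\{\id,s_e\}$.
Let us turn this into a combinatorial condition.
\begin{definition}
  A \emph{colouring} for $\Gamma$ assigns one of $n-1$ colours to each facet
  of~$C$, such that every edge of $\Gamma$ lies in exactly one facet of
  each colour.
\end{definition}

\begin{proposition}\label{pr:colour}
  \ia\ $\Sigma$ is embedded if and only if\/ $\Gamma$ has a colouring.\\
  \ii\ If\/ $\Sigma$ is embedded and $\Sigma_0$ is orientable,
  then $\Sigma$ is orientable.
\end{proposition}
\begin{proof}
  \ia\ The defining relations of $W$ say that the $r_F$ are involutions
  and that reflections in non-parallel facets commute.
  So a colouring defines a homomorphism $\varphi\colon W\to\Z_2^{n-1}$,
  which takes $r_F$ to the basis vector indexed by the colour of~$F$.
  For each edge $e$ of $\Gamma$ it is injective on~$W_e$, and
  $\varphi(s_e)=(1,\ldots,1)$ by~\eqref{eq:se}.
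  Thus $|S\cap W_e|\le|\varphi(S)|=2$, and $\Sigma$ is embedded.

  Conversely, let $\Sigma$ be embedded.
  For $n=3$ the two sides of $\Gamma$ in the sphere $\partial C$
  provide a colouring, so let $n\ge4$.
  The commutator of two facet reflections is trivial or a translation by a
  vector in~$(4\Z)^n$.  Hence $W^Q$ is abelian and $S$ is normal in~$W$.
  We colour $F$ with the class of $r_F$ in~$W/S$.

  If two facets $F\ne F'$ contain an edge $e$ of~$\Gamma$, then
  $r_Fr_{F'}\in W_e\setminus\{\id,s_e\}$, since $s_e$ has $n-1\ge3$ factors.
  So $r_Fr_{F'}\notin S$, and $n-1$ different colours occur at~$e$.
  The next edge $f$ of $\Gamma$ shares $n-2$ facets with~$e$,
  and the remaining facets $F\supset e$ and $F'\supset f$ satisfy
  $r_Fr_{F'}=s_es_f\in S$.
  Therefore the same $n-1$ colours occur at all edges of~$\Gamma$.
  There are no further colours, because each facet contains a vertex
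  of~$\Gamma$, and so at least one of the two edges of $\Gamma$
  at this vertex.

  \noindent
  \ii\ Transport the orientation of $\Sigma_0$ to $s(\Sigma_0)$ by~$s$,
  and reverse it if $\varphi(s)\ne0$.
  The maps $s$ and $ss_e$ agree on~$e$, and exactly one of them lies in
  the kernel of~$\varphi$.
  So adjacent patches induce opposite orientations on their common edge,
  as required.
\end{proof}

\subsection{All Jordan paths with embedded extension}
Consider the facets $F_1:=\{x_{n-1}=0\}$ and $F_2:=\{x_n=0\}$ of~$C$.
Let $\lambda\colon[0,1]\to[0,1]^2$ run with constant speed along the
two edges from $(1,0)$ via $(0,0)$ to $(0,1)$.  Then
\[
  b:=\id\times\lambda\colon\;[0,1]^{n-2}\times[0,1]\to F_1\cup F_2
\]
is a homeomorphism, which takes a Jordan path $\Gamma'$ in $\R^{n-1}$ to a
Jordan path $\Gamma=b(\Gamma')$ in~$\R^n$.
Allowing for symmetries of both cubes, we say that $\Gamma$ arises
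from $\Gamma'$ by \emph{bending}.
Up to symmetry, a Jordan path is described by the cyclic sequence of its
edge directions.  In these terms, bending selects a direction $\beta$ and
replaces its occurrences alternately by $\beta\,n$ and~$n\,\beta$.

\begin{theorem}\label{th:class}
  The surface $\Sigma\subset\R^n$ is embedded if and only if, up to symmetry,
  $\Gamma$ arises by $n-3$ bendings from one of the paths
  \[
    121\,323,\qquad 123\,123,\qquad 1232\,1232 .
  \]
\end{theorem}
\begin{proof}
  By Prop.~\ref{pr:colour} we must determine the paths with a colouring.
  For $n=3$ every Jordan path has one.
  Its smaller side in $\partial C$ is a disk made of two or three facets:
  two adjacent ones, three around a vertex, or three in a row.
  The boundaries of these disks are the three paths listed.

  Now let $n\ge4$, and suppose first that $\Gamma=b(\Gamma')$.
  Each edge of $\Gamma$ then lies in exactly one of $F_1,F_2$.
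  The preimages under $b$ of the other $2n-2$ facets are the facets
  of $[0,1]^{n-1}$.  Moreover, an edge of $\Gamma$ lies in one of these
  other facets if and only if the edge of $\Gamma'$ it comes from lies
  in the preimage.
  Hence the colourings for $\Gamma'$ correspond to those colourings for
  $\Gamma$ in which $\{F_1,F_2\}$ is a colour class.

  By induction, it remains to show that every colouring in dimension
  $n\ge4$ arises in this way.
  Since $2n<3(n-1)$, some colour class has at most two facets.
  These contain all edges of~$\Gamma$, and so edges of all directions.
  Thus the class consists of two non-parallel facets,
  which we may take to be $F_1$ and~$F_2$.
  Then $\Gamma\subset F_1\cup F_2$, and no edge of $\Gamma$ lies in
  $F_1\cap F_2$.
  At a vertex in $F_1\cap F_2$ the path must therefore use the edges in the
  directions $n-1$ and~$n$, which together are the image under $b$ of a
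  single edge.  All other edges of $\Gamma$ are themselves images of edges.
  So $\Gamma':=b^{-1}(\Gamma)$ is a Jordan path, as desired.
\end{proof}

\begin{corollary}
  Up to symmetry, precisely five Jordan paths in $\R^4$ have an
  embedded extension.
\end{corollary}
\begin{proof}
  All directions of $123\,123$ are equivalent under symmetries,
  and so are the directions $1$ and $3$ of the other two paths.
  This leaves the five bendings
  \begin{gather*}
    1424\,1323,\qquad 1241\,3423,\qquad 1423\,4123,\\
    14232\,41232,\qquad 124342\,124342 .
  \end{gather*}
  The last two are distinguished by their lengths.
  For the first three, the cyclic distances between parallel edges are
  $(2,2,4,4)$, $(3,3,3,3)$, and $(3,3,4,4)$, respectively.
\end{proof}

\begin{remark}
  In the notation of \cite{gk} these are
  $\Gamma_6,\Gamma_4,\Gamma_3,\Gamma_7,\Gamma_8$.
  In general, repeated bending replaces each direction by a block of
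  directions, which is read alternately forwards and backwards.
  Since $121\,323$ is itself a bending of the square $1212$,
  the paths of Thm.~\ref{th:class} are exactly the families
  $\Gamma_a,\Gamma_b,\Gamma_c$ of \cite[Sect.~9]{gk}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{dj}
M.~W.~Davis, T.~Januszkiewicz:
\emph{Convex polytopes, Coxeter orbifolds and torus actions},
Duke Math.\ J.\ \textbf{62} (1991), 417--451.

\bibitem{gk}
K.~Grosse-Brauckmann, S.~K\"ursten:
\emph{Construction of embedded periodic surfaces in $\R^n$},
arXiv:1707.09176 (2017).

\bibitem{hum}
J.~E.~Humphreys:
\emph{Reflection groups and Coxeter groups},
Cambridge University Press, 1990.

\bibitem{law}
H.~B.~Lawson:
\emph{Complete minimal surfaces in $S^3$},
Ann.\ of Math.\ \textbf{92} (1970), 335--374.

\bibitem{win}
A.~Windemuth:
\emph{Surfaces in homogeneous manifolds generated by Schwarz reflection},
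PhD thesis, TU Darmstadt, 2021, doi:10.26083/tuprints-00017641.

\end{thebibliography}

\end{document}
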